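\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Prescribed limsup in the LIL with bounded gaps]{\bf On prescribed constants in the law of the iterated logarithm for series with bounded gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacunary trigonometric sums obey the law of the iterated logarithm (LIL), and so do certain sums whose frequencies grow only linearly. Aistleitner and Fukuyama showed that the limsup in the LIL for $\sum f(n_kx)$, and for the discrepancy of $(\langle n_kx\rangle)_{k\geq1}$, can be prescribed at will even if all gaps $n_{k+1}-n_k$ are $1$ or $2$. We give a short proof of their theorems. We place translated copies of one random set in different residue classes, and change the translations only rarely. Both the upper and the lower bound then come directly from Kolmogorov's LIL. The proof also yields a single sequence which works for the discrepancy and for all functions of bounded variation at once.
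\end{abstract}

\maketitle

\section{Introduction and statement of results}

A classical theme of harmonic analysis is that the functions $\cos 2\pi n_kx$ resemble independent random variables when $n_{k+1}/n_k\geq q>1$. They satisfy the central limit theorem (CLT) and the law of the iterated logarithm (LIL), and Philipp~\cite{plt} obtained a bounded LIL for the discrepancy of the fractional parts $\langle n_kx\rangle$. Recall that the \emph{discrepancy} of $y_1,\dots,y_N\in[0,1)$ is
$$
D_N(y_1,\dots,y_N)=\sup_{0\leq a\leq b\leq1}\left|\frac1N\sum_{k=1}^N\mathbf{1}_{[a,b]}(y_k)-(b-a)\right|,
$$
and that the \emph{star-discrepancy} $D_N^*$ is obtained by fixing $a=0$.

Random constructions, which go back to Salem and Zygmund~\cite{salemzyg}, produce much denser sequences with similar properties. Berkes~\cite{berkes} obtained the CLT with gaps $n_{k+1}-n_k$ growing as slowly as one likes. For bounded gaps, Bobkov and G\"otze~\cite{bobkov} found that a Gaussian limit must have variance below $1/2$. The LIL is subject to no such restriction. Aistleitner and Fukuyama first constructed a sequence with bounded gaps for which the limsup is infinite~\cite{af1}. Then, answering a question of Berkes, they proved Theorems~\ref{th1} and~\ref{th2} below~\cite{af2}.

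In what follows, functions are real-valued, $\mu$ is Lebesgue measure on $[0,1]$, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $\Var f$ is the total variation of $f$ on $[0,1]$. We consider functions with
\begin{equation}\label{f}
f(x+1)=f(x),\qquad \int_0^1f(x)\,dx=0,\qquad \Var f<\infty.
\end{equation}

\begin{theorem}[Aistleitner--Fukuyama]\label{th1}
Let $0\leq\Lambda<\infty$, and let $\mathcal F$ be a countable class of functions satisfying~\eqref{f}. Then some sequence $(n_k)_{k\geq1}$ of positive integers with $n_{k+1}-n_k\in\{1,2\}$ has the property that, for every $f\in\mathcal F$ and almost all $x$,
\begin{equation}\label{concl}
\limsup_{N\to\infty}\frac{\left|\sum_{k=1}^Nf(n_kx)\right|}{\sqrt{N\log\log N}}=\Lambda\|f\|.
\end{equation}
\end{theorem}

\begin{theorem}[Aistleitner--Fukuyama]\label{th2}
Let $0<\Lambda<\infty$. Then some sequence $(n_k)_{k\geq1}$ of positive integers with $n_{k+1}-n_k\in\{1,2\}$ has the property that, for almost all $x$,
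\begin{equation}\label{concl2}
\limsup_{N\to\infty}\frac{ND_N^*(\langle n_1x\rangle,\dots,\langle n_Nx\rangle)}{\sqrt{N\log\log N}}=\Lambda.
\end{equation}
\end{theorem}

The purpose of this paper is to give a simpler proof of both theorems. A few additional lines remove the countability assumption.

\begin{theorem}\label{th3}
Let $0\leq\Lambda<\infty$. There is a sequence $(n_k)_{k\geq1}$ of positive integers with $n_{k+1}-n_k\in\{1,2\}$ such that the following holds for all $x$ outside a single null set. Equation~\eqref{concl} is true for every $f$ satisfying~\eqref{f}, and the limsup in~\eqref{concl2} equals $\Lambda/2$, both for $D_N^*$ and for $D_N$.
\end{theorem}

Let us compare our argument with that of~\cite{af2}, which is the only earlier proof known to us. We keep three of its ideas. One coin toss selects a whole arithmetic progression of $\lambda$ integers. The common difference $d$ varies, so that $dx$ is close to an integer from time to time. Finally, the odd numbers are inserted to bound the gaps.

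In~\cite{af2} the difference changes at times close to $r^r$, which are fixed in advance, and the lower half of the LIL is proved anew for this schedule. This takes an expansion of the variances in Dirichlet kernels, metric estimates for the cross terms and for small values of the kernels, the Berry--Esseen theorem, a theorem on subseries of positive density, and the second Borel--Cantelli lemma. A further step leads from trigonometric polynomials to general $f$.

Two changes make all of these steps unnecessary. First, each of our progressions has one term in every residue class modulo $\lambda$. The sum therefore splits into $\lambda$ sums of Salem--Zygmund type, and the triangle inequality gives the sharp upper bound. Second, we do not fix the schedule in advance. If a difference were kept forever, Kolmogorov's LIL would give the exact limsup. We keep it until this limsup has nearly been attained outside a set of small measure, and only then move on. Such a choice of long stages is a standard device in the construction of almost everywhere divergent series. Its price is that our schedule is not explicit.

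The maximal inequality for short intervals (Lemma~\ref{lemmamax}) is needed only for Theorems~\ref{th2} and~\ref{th3}. Its main idea, sorting the points to obtain a random walk, is that of Fukuyama~\cite{fuku1}, as used in~\cite{af2}. We shorten the rest of that argument by means of Doob's inequalities.

\section{The probabilistic model}\label{secmodel}

Fix an integer $\lambda\geq1$ and a number $p\in(0,1)$. Let $\xi_1,\xi_2,\dots$ be independent $\{0,1\}$-valued random variables with mean $p$ on a space $(\Omega,\mathcal A,\p)$, and put
$$
\eta_k=\xi_k-p,\qquad \sigma=\sqrt{2p(1-p)}.
$$
A \emph{schedule} is a non-random sequence of integers $0=\Psi(0)<\Psi(1)<\cdots$ with $\Psi(r)\geq r^2$. Given a schedule, write $r(k)=r$ for $\Psi(r-1)<k\leq\Psi(r)$. Thus $r(k)$ is non-decreasing and $r(k)\leq\sqrt k+1$. Define
$$
d_r=\lambda r+1,\qquad s_{k,j}=\lambda k+j\,d_{r(k)}\qquad(k\geq1,\ 0\leq j<\lambda).
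$$
The numbers $s_{k,j}$ are distinct, because $s_{k,j}\equiv j\pmod\lambda$ and $s_{k,j}$ is strictly increasing in $k$. Since also $s_{N,j}=\lambda N+\OO(\sqrt N)$, for each $j$ we have
\begin{equation}\label{approx1}
\#\Big(\{s_{k,j}:1\leq k\leq N\}\ \triangle\ \{\lambda k+j:1\leq k\leq N\}\Big)=\OO(\sqrt N),
\end{equation}
where $\triangle$ is the symmetric difference. Taking the union over $j$ gives
\begin{equation}\label{approx2}
\#\Big(\{s_{k,j}:1\leq k\leq N,\ 0\leq j<\lambda\}\ \triangle\ \{1,\dots,\lambda N\}\Big)=\OO(\sqrt N).
\end{equation}

Let $(n_k)_{k\geq1}$ be the increasing enumeration of the set
$$
\{1,3,5,\dots\}\ \cup\ \{2s_{k,j}:\xi_k=1,\ 0\leq j<\lambda\}.
$$
All its gaps are $1$ or $2$. We will study the sums
$$
S_N(f,x)=\sum_{k=1}^Nf(n_kx),\qquad T_N(f,x)=\sum_{k=1}^N\eta_k\sum_{j=0}^{\lambda-1}f(s_{k,j}x).
$$

Section~\ref{prel} lists the classical tools. In Section~\ref{aux1} we choose the schedule and prove the LIL for $T_N$. Section~\ref{aux2} carries it over to $S_N$, and the theorems are deduced in Section~\ref{secproofs}.

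\section{Preliminaries}\label{prel}

Put $\phi(N)=\sqrt{N\log\log N}$ for $N\geq3$, and $\phi(1)=\phi(2)=1$. For a real sequence $(u_N)$ write
$$
\LL(u_N)=\limsup_{N\to\infty}\frac{|u_N|}{\phi(N)}.
$$
This quantity satisfies the triangle inequality and ignores terms of order $\OO(\sqrt N)$. The abbreviation ``a.e.'' refers to the measure $\p\otimes\mu$ on pairs $(\omega,x)$. By Fubini's theorem, a measurable property which holds almost surely for each irrational $x$ holds a.e. In turn, for almost every fixed $\omega$ it then holds for almost all $x$.

For the first two lemmas see the monographs~\cite{dts,knu}, and for the third see~\cite{kolm}.

\begin{lemma}[Weyl]\label{lemmaweyl}
If $\alpha$ is irrational and $\beta$ is real, then $(k\alpha+\beta)_{k\geq1}$ is uniformly distributed modulo one. If $(y_k)_{k\geq1}$ is uniformly distributed modulo one, then $N^{-1}\sum_{k=1}^NF(y_k)\to\int_0^1F$ for every $1$-periodic Riemann integrable function $F$.
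\end{lemma}

\begin{lemma}[Khinchin, Koksma]\label{lemmakk}
For almost every $x$ there is a constant $C(x)$ such that
$$
\left|\sum_{k=1}^Nf(kx)\right|\leq C(x)\sqrt N\,\Var f
$$
for all $N$ and all $f$ satisfying~\eqref{f}.
\end{lemma}

Indeed, Koksma's inequality bounds the sum by $ND_N^*(\langle x\rangle,\dots,\langle Nx\rangle)\Var f$, and by Khinchin's theorem $ND_N^*(\langle x\rangle,\dots,\langle Nx\rangle)=\OO((\log N)^2)$ for almost all $x$.

\begin{lemma}[Kolmogorov]\label{lemmakolm}
Let $X_1,X_2,\dots$ be independent, uniformly bounded random variables with mean zero. If $B_N=\sum_{k=1}^N\E X_k^2\to\infty$, then almost surely
$$
\limsup_{N\to\infty}\frac{|X_1+\dots+X_N|}{\sqrt{2B_N\log\log B_N}}=1.
$$
\end{lemma}

\section{Sums of random variables}\label{aux1}

This section contains three lemmas, followed by their proofs. The first is the Salem--Zygmund argument~\cite{salemzyg} in the form we need. The second is the heart of the proof.

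\begin{lemma}\label{lemmasz}
Let $(y_k)_{k\geq1}$ be a non-random sequence, uniformly distributed modulo one, and let $f$ satisfy~\eqref{f}. Then almost surely
$$
\LL\left(\sum_{k=1}^N\eta_kf(y_k)\right)=\sigma\|f\|.
$$
\end{lemma}

\begin{lemma}\label{lemmamain}
Let $f_1,f_2,\dots$ satisfy~\eqref{f}. There is a schedule such that a.e.
$$
\LL\big(T_N(f_i,x)\big)=\lambda\sigma\|f_i\|\qquad\text{for all }i\geq1.
$$
\end{lemma}

For an integer $L\geq1$, call the intervals $[i/L,(i+1)/L)$, $0\leq i<L$, \emph{cells}. Let $P_Lf$ be the $1$-periodic step function whose value on each cell is the mean of $f$ over that cell.

\begin{lemma}\label{lemmamax}
Let $(y_k)_{k\geq1}$ be a non-random, uniformly distributed sequence of distinct points of $[0,1)$. Fix $L\geq1$. For each cell $J$ put
$$
M_N^J=\sup_{a\in\mathbb Q\cap[0,1]}\left|\sum_{k=1}^N\eta_k\mathbf{1}_{J\cap[0,a)}(y_k)\right|,
$$
and let $M_N=\max_JM_N^J$. Then $\LL(M_N)\leq\sqrt{2/L}$ almost surely, and for all $f$ satisfying~\eqref{f},
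\begin{equation}\label{abel}
\left|\sum_{k=1}^N\eta_k\,(f-P_Lf)(y_k)\right|\leq2M_N\Var f.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmasz}]
By Lemma~\ref{lemmaweyl}, applied to $f^2$, the variance of the sum is
$$
\big(p(1-p)\|f\|^2+o(1)\big)N.
$$
If $\|f\|>0$, the claim follows from Lemma~\ref{lemmakolm}, whether or not $f$ has mean zero. If $\|f\|=0$, apply this to $f+\ve$ and to the constant $\ve$. This gives the upper bound $2\sigma\ve$ for every rational $\ve>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmamain}]
\emph{The upper bound} holds for every schedule. Let $x$ be irrational. By~\eqref{approx1} and Lemma~\ref{lemmaweyl}, the sequence $(s_{k,j}x)_{k\geq1}$ is uniformly distributed modulo one for each $j$. Hence Lemma~\ref{lemmasz} gives, almost surely,
$$
\LL\big(T_N(f_i,x)\big)\leq\sum_{j=0}^{\lambda-1}\LL\left(\sum_{k=1}^N\eta_kf_i(s_{k,j}x)\right)=\lambda\sigma\|f_i\|.
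$$

For \emph{the lower bound} put
$$
F_{i,t}(y)=\sum_{j=0}^{\lambda-1}f_i(y+jt),\qquad v_i(t)=\sigma\|F_{i,t}\|.
$$
The function $v_i$ is $1$-periodic, and it is continuous because translation is continuous in $L^2$. Moreover $v_i(0)=\lambda\sigma\|f_i\|$.

Suppose that $\Psi(0),\dots,\Psi(r-1)$ have been chosen. Define $T_N^{(r)}$ like $T_N$, but with $r(k)=r$ for \emph{all} $k>\Psi(r-1)$. For these $k$, the $k$-th term of $T_N^{(r)}(f_i,x)$ is $\eta_kF_{i,d_rx}(\lambda kx)$. For each fixed irrational $x$, apply Lemma~\ref{lemmasz} to the function $F_{i,d_rx}$ and the points $y_k=\lambda kx$. As finitely many terms do not affect $\LL$, we get
$$
\LL\big(T_N^{(r)}(f_i,x)\big)=v_i(d_rx)\qquad\text{a.e.}
$$
Consequently, as $R\to\infty$, the sets
$$
E_r(R)=\left\{(\omega,x):\ \max_{\Psi(r-1)<N\leq R}\frac{|T_N^{(r)}(f_i,x)|}{\phi(N)}>v_i(d_rx)-\frac1r\ \text{ for all }i\leq r\right\}
$$
increase to a set of full measure. Choose $\Psi(r)\geq\Psi(r-1)+r^2$ so large that $E_r(\Psi(r))$ has measure at least $1-2^{-r}$. This defines the schedule.

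Whatever the later choices are, $T_N=T_N^{(r)}$ for $N\leq\Psi(r)$. By the first Borel--Cantelli lemma, a.e.\ pair $(\omega,x)$ lies in $E_r(\Psi(r))$ for all large $r$. Therefore a.e.
$$
\LL\big(T_N(f_i,x)\big)\geq\limsup_{r\to\infty}v_i(d_rx)\geq v_i(0)=\lambda\sigma\|f_i\|.
$$
The second inequality holds because, for irrational $x$, the points $d_rx=r\lambda x+x$ accumulate at $0$ modulo one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmamax}]
Fix $N$ and a cell $J$. Let $z_1<\dots<z_\nu$ be those of $y_1,\dots,y_N$ which lie in $J$. Let $W_m$ be the sum of the $\eta_k$ attached to $z_1,\dots,z_m$, with $W_0=0$. Then $M_N^J=\max_{m\leq\nu}|W_m|$. The ordering is non-random, so $(W_m)$ is a random walk with independent steps distributed like $\eta_1$.

Put $h=f-P_Lf$. If $\nu\geq1$, summation by parts shows that $J$ contributes
$$
W_\nu h(z_\nu)+\sum_{m=1}^{\nu-1}W_m\big(f(z_m)-f(z_{m+1})\big)
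$$
to the sum in~\eqref{abel}. On $J$ we have $|h|\leq\Var_Jf$, the variation of $f$ on $J$. So the contribution is at most $2M_N\Var_Jf$ in absolute value, and summing over $J$ gives~\eqref{abel}.

We now use Doob's inequalities~\cite[Section 4.4]{durrett}: a non-negative submartingale $(Z_n)$ satisfies
$$
\p\Big(\max_{n\leq N}Z_n\geq c\Big)\leq\frac{\E Z_N}{c}\quad(c>0),\qquad \E\max_{n\leq N}Z_n^2\leq4\,\E Z_N^2.
$$
We also use Hoeffding's bound $\E e^{u\eta_1}\leq e^{u^2/8}$, valid for all real $u$~\cite{hoeff}. Let $u,b>0$. The process $(M_n^J)_{n\geq1}$ is a supremum of absolute values of martingales, so $(e^{uM_n^J})_{n\geq1}$ is a submartingale. Apply the first inequality to it, and the second to $(e^{u|W_m|/2})_{m\leq\nu}$. This yields
$$
\p\Big(\max_{n\leq N}M_n^J\geq b\Big)\leq e^{-ub}\,\E\max_{m\leq\nu}e^{u|W_m|}\leq4e^{-ub}\,\E e^{u|W_\nu|}\leq8e^{-ub+u^2\nu/8}.
$$
By uniform distribution, $\nu\sim N/L$. With $b=\phi(N)/\sqrt L$ and $u=4b/\nu$, the right-hand side is $8e^{-2b^2/\nu}=(\log N)^{-2+o(1)}$. This is summable as $N$ runs through the powers of $2$. Since $\phi(2N)/\phi(N)\to\sqrt2$, the Borel--Cantelli lemma gives $\LL(M_N^J)\leq\sqrt{2/L}$ almost surely, for each of the finitely many cells.
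\end{proof}

\section{Random sequences}\label{aux2}

Passing from $T_N$ to $S_N$ only rescales the index.

\begin{lemma}\label{lemmatransfer}
For any schedule the following holds a.e. For every non-empty class $\mathcal G$ of functions satisfying~\eqref{f} with $\sup_{f\in\mathcal G}\Var f<\infty$,
$$
\LL\Big(\sup_{f\in\mathcal G}|S_N(f,x)|\Big)=\frac1{\sqrt{\lambda(1+p)}}\ \LL\Big(\sup_{f\in\mathcal G}|T_N(f,2x)|\Big).
$$
\end{lemma}

\begin{proof}
Let $K=K(N)=\lfloor n_N/(2\lambda)\rfloor$. Since the gaps are at most $2$, this non-decreasing function of $N$ takes every positive integer value. By~\eqref{approx2}, the set $\{n_1,\dots,n_N\}$ differs in only $\OO(\sqrt K)$ elements from
$$
\{1,3,\dots,2\lambda K-1\}\ \cup\ \{2s_{k,j}:k\leq K,\ \xi_k=1,\ 0\leq j<\lambda\}.
$$
Counting elements and using the strong law of large numbers, we obtain $N\sim\lambda(1+p)K$ almost surely.

Next we sum $f(nx)$ over these elements $n$. Write $\xi_k=\eta_k+p$, use~\eqref{approx2} again, and note that $\sup|f|\leq\Var f$. Uniformly for $f\in\mathcal G$, we get
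$$
S_N(f,x)=T_K(f,2x)+\sum_{\ell=1}^{2\lambda K}f(\ell x)-(1-p)\sum_{\ell=1}^{\lambda K}f(2\ell x)+\OO(\sqrt K).
$$
If Lemma~\ref{lemmakk} applies to both $x$ and $2x$, the two sums over $\ell$ are also uniformly $\OO(\sqrt K)$. The claim follows because $\phi(N)\sim\sqrt{\lambda(1+p)}\,\phi(K)$.
\end{proof}

\section{Proof of the theorems}\label{secproofs}

For $\Lambda=0$, Lemma~\ref{lemmakk} shows that $n_k=k$ has all the required properties. So let $\Lambda>0$. Take an integer $\lambda>3\Lambda^2$, and then $p\in(0,1/2)$ such that\footnote{The corresponding formula in the arXiv version of~\cite{af2} has $\lambda+p$ in place of $\lambda(1+p)$, because each selected progression is counted there as one term. This does not affect the theorems, since either formula yields all positive values of $\Lambda$.}
$$
\Lambda=\frac{\lambda\sigma}{\sqrt{\lambda(1+p)}}=\sqrt{\frac{2\lambda p(1-p)}{1+p}}.
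$$
This is possible because the right-hand side is continuous in $p$, vanishes at $p=0$, and equals $\sqrt{\lambda/3}$ at $p=1/2$.

\begin{proof}[Proof of Theorem~\ref{th1}]
List $\mathcal F$ as $f_1,f_2,\dots$, with repetitions if necessary, and take the schedule from Lemma~\ref{lemmamain}. The map $x\mapsto\langle2x\rangle$ preserves $\mu$, so that lemma also holds with $2x$ in place of $x$. Lemma~\ref{lemmatransfer} with $\mathcal G=\{f\}$ now shows that a.e.
\begin{equation}\label{final1}
\LL\big(S_N(f,x)\big)=\Lambda\|f\|\qquad\text{for all }f\in\mathcal F.
\end{equation}
By Fubini's theorem, almost every $\omega$ gives a sequence as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th2} and~\ref{th3}]
Theorem~\ref{th2} follows from Theorem~\ref{th3} applied to $2\Lambda$, so we prove the latter. Let $V_L$ be the space of $1$-periodic functions of mean zero which are constant on each cell of length $1/L$. Carry out the preceding proof for the countable class $\mathcal F$ of rational-valued functions in $\bigcup_LV_L$.

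For irrational $x$, Lemma~\ref{lemmamax} applies to each of the $\lambda$ sequences $(\langle2s_{k,j}x\rangle)_{k\geq1}$, and the corresponding $M_N$ are measurable in $(\omega,x)$. Add the bounds~\eqref{abel} over $j$. Then use Lemma~\ref{lemmatransfer} for the functions $f-P_Lf$ with $\Var f\leq1$, whose variations are at most $1+2L$. We find that a.e.
\begin{equation}\label{final2}
\LL\Big(\sup_{\Var f\leq1}|S_N(f-P_Lf,x)|\Big)\leq\frac{2\lambda\sqrt{2/L}}{\sqrt{\lambda(1+p)}}\leq3\sqrt{\lambda/L}\qquad\text{for all }L\geq1,
\end{equation}
where $f$ is subject to~\eqref{f}. Fix $\omega$ such that~\eqref{final1} and~\eqref{final2} hold for almost all $x$, and let $x$ be any such point.

For an interval $A\subset[0,1]$ put $\mathbf I_A(y)=\mathbf{1}_A(\langle y\rangle)-\mu(A)$. Then $\Var\mathbf I_A\leq2$ and $\|\mathbf I_A\|^2=\mu(A)(1-\mu(A))\leq1/4$. For $0<u<1$, the level set $\{y\in[0,1):P_L\mathbf{1}_A(y)>u\}$ is an interval $B$ made up of cells, possibly empty. Integrating over $u$ shows that $P_L\mathbf I_A$ is a convex combination of the finitely many functions $\mathbf I_B$ of this kind, all of which belong to $\mathcal F$. Hence~\eqref{final1} and~\eqref{final2} give, for the discrepancies of $\langle n_1x\rangle,\dots,\langle n_Nx\rangle$,
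$$
\frac\Lambda2=\LL\big(S_N(\mathbf I_{[0,1/2)},x)\big)\leq\LL(ND_N^*)\leq\LL(ND_N)\leq\frac\Lambda2+6\sqrt{\lambda/L}.
$$
Letting $L\to\infty$ proves the assertion about discrepancies.

Finally, the seminorm $g\mapsto\LL(S_N(g,x))$ is finite on a basis of the finite-dimensional space $V_L$, and so it is continuous on $V_L$. It equals $\Lambda\|g\|$ on the dense subset $\mathcal F\cap V_L$, hence on all of $V_L$. For any $f$ satisfying~\eqref{f}, it now follows from~\eqref{final2} that
$$
\Big|\LL\big(S_N(f,x)\big)-\Lambda\|P_Lf\|\Big|\leq3\sqrt{\lambda/L}\,\Var f.
$$
Since $P_Lf\to f$ in $L^2$ as $L\to\infty$, we obtain~\eqref{concl}.
\end{proof}

\end{document}
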